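\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\qb}[2]{\langle #1,#2\rangle}

\title{A Poisson bracket on a polynomial ring that cannot be quantized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Kontsevich's theorem, every Poisson bracket on a polynomial ring in finitely many variables has a deformation quantization. For infinitely many variables it is known that no universal formula exists, which leaves open whether each bracket can be quantized individually. We answer this question in the negative. We construct an explicit Poisson bracket on a polynomial ring in countably many variables that has no quantization, even modulo $\hbar^5$. It is the member $N=\infty$ of a family that can be described by a commutative analog of Safonkin's coupled double Poisson brackets. The bracket contains no traces, but we show that a quantization would have to contain one. Adjoining the traces as new variables makes the bracket quantizable. As a consequence, the Hochschild cochain complex of a polynomial ring is formal if and only if the number of variables is finite.
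\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The basic existence theorem of deformation quantization, due to Kontsevich \cite{Kon}, says that every Poisson bracket on a polynomial ring $\kk[z_1,\ldots,z_n]$ in characteristic zero is the classical limit of an associative product; see also \cite{Tam}. Kontsevich's product is a sum over graphs, and the graphs with oriented cycles contribute traces. When there are infinitely many variables, these traces diverge. One may then ask whether only the formula breaks down, or the theorem itself:
\begin{center}
\emph{Does every Poisson bracket on $\kk[z_1,z_2,\ldots]$ admit a deformation quantization?}
\end{center}
The purpose of this paper is to show that the answer is no.

Several important structures can be quantized in any dimension: constant brackets by the Moyal product, linear brackets by enveloping algebras, and Lie bialgebras by the theorem of Etingof and Kazhdan \cite{EK}. Penkava and Vanhaecke \cite{PV} quantized an arbitrary polynomial Poisson algebra modulo $\hbar^4$ and showed that their product need not extend to the next order. Shoikhet \cite{Sho} encoded the obstructions that appear in infinite dimensions in an $L_\infty$-structure on polyvector fields; see also \cite{MW}. Dito \cite{Dit} and Willwacher \cite{Wil14} proved that a universal quantization formula must contain oriented cycles.

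These negative results concern formulas that work for all brackets at once. They allow a given bracket to be quantized by a product adapted to it. In finitely many variables, for instance, the failure found in \cite{PV} is always repaired by changing a term of lower order. Poisson algebras with no quantization at all were found by Mathieu \cite{Mat}, but his examples have nilpotent elements. To our knowledge, no polynomial example has been known.

Our construction has an analog in noncommutative Poisson geometry. Safonkin \cite{Saf} studied Poisson brackets on spaces of $N$-dimensional representations that are given by one formula for all $N$. He showed that the wheeled Poisson brackets of Ginzburg and Schedler \cite{GS} split into a double bracket \cite{VdB} and a right double bracket \cite{FM}, and that the Jacobi identity splits into three conditions, one of which couples the two parts. In general both parts have traces among their coefficients. We adapt this decomposition to diagonal matrices. A coupled pair without traces then defines a Poisson bracket on the tensor power $A^{\otimes I}$ of a commutative algebra $A$ for every set $I$. The set may be infinite, since the formula contains no summation over $I$. Our example can be written as a trace-free pair whose quantization cannot be trace-free.

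Let us first indicate where the trace comes from. For Darboux coordinates with $\{x,p\}=\{y,q\}=\{u,v\}=1$ one has
\[
9\{ux^2y,\,up^2q\}-9\{ux^2q,\,up^2y\}-2\{ux^3,\,up^3\}=0 .
\]
If the Poisson bracket is replaced by the Moyal bracket, the right-hand side becomes $6\hbar^2u^2$. This is a variant of the anomaly of Groenewold \cite{Gro}. Now take $N$ copies of the six coordinates, and add new variables that act on every copy as these Hamiltonians do. After quantization, the relation among the new variables acquires the correction
\[
6\hbar^2\big((u^{(1)})^2+\ldots+(u^{(N)})^2\big),
\]
which is the trace of the square of a diagonal matrix. For $N=\infty$ it is not a polynomial. Our main result says that no other choice of quantization avoids this problem.

\begin{theorem}[Theorem \ref{th_main} below]
Let $\kk$ be a field of characteristic zero, and let $P$ be a polynomial ring over $\kk$ in an infinite set of variables. Then $P$ carries a Poisson bracket that has no quantization modulo $\hbar^5$. In particular, this bracket has no deformation quantization.
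\end{theorem}

The bracket is given explicitly by \eqref{f_P}. We do not assume that the quantization is given by bidifferential operators, is symmetric in the copies, or has any parity in $\hbar$. The difficulty lies in this generality. The anomaly has order $\hbar^2$, so it could be cancelled by corrections of order $\hbar^2$, or by a product of two corrections of order $\hbar$. We exclude both by building an inner grading into the Poisson algebra. Every quantization inherits this grading, and the weights are chosen so that no correction reaches the coefficient of $u^2$. The closest precedent for detecting an anomaly at a distinguished point is Willwacher's example of a Poisson module that cannot be quantized \cite{Wil07}.

It follows that a polynomial ring satisfies Kontsevich's quantization theorem, or his formality theorem, exactly when it is finitely generated (Corollary \ref{cor_main}). We also show that the missing traces are the only problem in our example: it becomes quantizable once they are adjoined as in \cite{Saf} (Proposition \ref{prop_trace}). This agrees with \cite{Saf2}, where double Poisson brackets on free algebras are quantized on a ring that contains all traces.

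The brackets of the generators in our example have unbounded degree. We do not know whether there is an example of bounded degree, and in particular a quadratic one.

\medskip
\textbf{Outline of the paper.} Section \ref{sec_prelim} fixes the terminology. In Section \ref{sec_coupled} we define coupled pairs on commutative algebras, construct the example, and state Theorem \ref{th_main} and Corollary \ref{cor_main}. They are proved in Section \ref{sec_proof}. Section \ref{sec_traces} treats finite index sets and the extension by traces.

\section{Preliminaries and notation}\label{sec_prelim}

The ground field $\kk$ is any field of characteristic zero. Algebras are unital, and $\Sym(V)$ is the symmetric algebra of a vector space $V$.

\subsection{Quantizations}

\begin{definition}
Let $P$ be a Poisson algebra and $n\geq2$. A \emph{quantization of $P$ modulo $\hbar^n$} is an associative algebra $Q$ over $\kk[\hbar]/(\hbar^n)$, free as a module, together with an algebra isomorphism $Q/\hbar Q\simeq P$ under which $\hbar^{-1}(fg-gf)$ reduces to the Poisson bracket. A \emph{deformation quantization} is defined in the same way over $\kk[[\hbar]]$, with $Q\simeq P[[\hbar]]$ as a module.
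\end{definition}

We will use only the following part of this structure. Put $K=\kk[\hbar]/(\hbar^3)$.

\begin{definition}
A \emph{truncated quantization} of $P$ is an associative $K$-algebra $Q$, free as a module and with $Q/\hbar Q\simeq P$, equipped with a $K$-bilinear Lie bracket $\qb{-}{-}$ that reduces to the Poisson bracket and satisfies
\begin{equation}\label{f_trunc}
\qb{f}{gg'}=\qb{f}{g}g'+g\qb{f}{g'},\qquad fg-gf=\hbar\qb{f}{g}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem_trunc}
If $\widetilde Q$ is a quantization of $P$ modulo $\hbar^5$, then $\widetilde Q/\hbar^3\widetilde Q$ is a truncated quantization of $P$.
\end{lemma}
\begin{proof}
All commutators in $\widetilde Q$ are divisible by $\hbar$. Thus $\qb{f}{g}=\hbar^{-1}(fg-gf)$ is defined modulo $\hbar^4$, and its class modulo $\hbar^3$ depends only on the classes of $f$ and $g$ modulo $\hbar^3$. The identities \eqref{f_trunc} are immediate. The Jacobiator of $\qb{-}{-}$, multiplied by $\hbar^2$, is the Jacobiator of the commutator and so vanishes in $\widetilde Q$. Hence it is divisible by $\hbar^3$.
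\end{proof}

\subsection{The Moyal bracket}

Let $B=\kk[x,p,y,q,u,v]$, with $\{x,p\}=\{y,q\}=\{u,v\}=1$ and all other brackets of generators zero. Symmetrization of monomials identifies $B[\hbar]$ with the Weyl algebra in which $[x,p]=[y,q]=[u,v]=\hbar$. The resulting product $*$ on $B[\hbar]$ is the Moyal product. The Moyal bracket satisfies
\begin{equation}\label{f_moyal}
\qb{f}{g}_M:=\hbar^{-1}(f*g-g*f)=\{f,g\}+O(\hbar^2).
\end{equation}

\subsection{Tensor powers}

Let $A$ be a commutative algebra and $I$ a set. The algebra $A^{\otimes I}$ is generated by copies of $A$ indexed by $I$, and each of its elements involves finitely many copies. We write $a^{(i)}$ for the element $a\in A$ placed in the $i$-th copy. We also set $(a\otimes b)^{(ij)}=a^{(i)}b^{(j)}$, where $i=j$ is allowed, and similarly for three factors. For an operator $r$ on $A\otimes A$, we denote by $r^{12},r^{13},r^{23}$ its actions on $A^{\otimes3}$, and we write $r(a,b)=r'(a,b)\otimes r''(a,b)$ with the summation suppressed.

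\section{Coupled brackets on tensor powers}\label{sec_coupled}

In \cite{Saf}, a right double bracket $r$ and a double bracket $R$ with values in $A\otimes A$ define a bracket of matrix entries by
\[
\{a_{ij},b_{kl}\}=r'(a,b)_{ij}\,r''(a,b)_{kl}+R'(a,b)_{kj}\,R''(a,b)_{il}.
\]
On diagonal matrices the first term keeps its form. The second one survives only when all indices coincide, and then depends only on the product $R'R''$. This suggests the following definition, whose three identities correspond to the three identities in \cite[Section 3]{Saf}.

\begin{definition}\label{def_coupled}
Let $A$ be a commutative algebra. Let $\mu\colon A\otimes A\to A$ be a skew-symmetric biderivation. Let $r\colon A\otimes A\to A\otimes A$ be a right double bracket, that is,
\[
r(b,a)=-r''(a,b)\otimes r'(a,b),\qquad r(a,bc)=(1\otimes c)\,r(a,b)+(1\otimes b)\,r(a,c).
\]
We call $(r,\mu)$ a \emph{coupled pair} if the following expressions vanish for all $a,b,c$ in some generating set of $A$:
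\begin{align*}
1)\quad&J_1(a,b,c)=\big([r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]\big)(a\otimes b\otimes c),\\
2)\quad&J_2(a,b,c)=(\mu\otimes\id)(r^{13}+r^{23})(a\otimes b\otimes c)-r(\mu(a,b),c),\\
3)\quad&J_3(a,b,c)=\mu(a,\mu(b,c))+\mu(b,\mu(c,a))+\mu(c,\mu(a,b)).
\end{align*}
\end{definition}

\begin{proposition}\label{prop_coupled}
Let $(r,\mu)$ be a coupled pair on $A$. For every set $I$, the formula
\[
\{a^{(i)},b^{(j)}\}=r(a,b)^{(ij)}+\delta_{ij}\,\mu(a,b)^{(i)}
\]
defines a Poisson bracket on $A^{\otimes I}$.
\end{proposition}
\begin{proof}
The formula is skew-symmetric and is a derivation in $a$ and in $b$, so it extends to a skew-symmetric biderivation of $A^{\otimes I}$. By the Leibniz rule,
\begin{align*}
\{a^{(i)},\{b^{(j)},c^{(l)}\}\}={}&\big((r^{12}+r^{13})r^{23}(a\otimes b\otimes c)\big)^{(ijl)}+\delta_{ij}\,\mu(a,r'(b,c))^{(i)}\,r''(b,c)^{(l)}\\
&+\delta_{il}\,r'(b,c)^{(j)}\,\mu(a,r''(b,c))^{(i)}+\delta_{jl}\,r(a,\mu(b,c))^{(ij)}+\delta_{ij}\delta_{jl}\,\mu(a,\mu(b,c))^{(i)}.
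\end{align*}
Taking the cyclic sum and using skew-symmetry, we find that the Jacobiator equals
\[
J_1(a,b,c)^{(ijl)}+\delta_{ij}J_2(a,b,c)^{(il)}+\delta_{jl}J_2(b,c,a)^{(ji)}+\delta_{li}J_2(c,a,b)^{(lj)}+\delta_{ij}\delta_{jl}J_3(a,b,c)^{(i)}.
\]
It vanishes on generators and is a derivation in each argument, so it is zero.
\end{proof}

We now construct the pair that we need. Grade $B$ by the \emph{weights}
\[
\wt x=1,\quad\wt p=-1,\quad\wt y=4,\quad\wt q=-4,\quad\wt u=20,\quad\wt v=-20 .
\]
The element $h=-(xp+4yq+20uv)$ satisfies $\{h,f\}=(\wt f)f$ for every homogeneous $f$. Consider the following six monomials $F_k,G_k$ and constants $c_k,\kappa_k$.
\begin{equation}\label{f_table}
\begin{array}{c|cc|cc|c|cc}
k&F_k&G_k&\wt F_k&\wt G_k&\{F_k,G_k\}&c_k&\kappa_k\\ \hline
1&ux^2y&up^2q&26&14&u^2(4xpyq+x^2p^2)&9&1/2\\
2&ux^2q&up^2y&18&22&u^2(4xpyq-x^2p^2)&-9&-1/2\\
3&ux^3&up^3&23&17&9u^2x^2p^2&-2&3/2
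\end{array}
\end{equation}
One has $x^2*p^2=x^2p^2+2\hbar xp+\hbar^2/2$ and $y*q=yq+\hbar/2$, the opposite products being obtained by $\hbar\mapsto-\hbar$. One also has $\qb{x^3}{p^3}_M=9x^2p^2+3\hbar^2/2$. As $v$ does not occur in $F_k$ and $G_k$, this gives
\begin{equation}\label{f_anomaly}
\qb{F_k}{G_k}_M=\{F_k,G_k\}+\kappa_k\hbar^2u^2,\qquad\sum_kc_k\{F_k,G_k\}=0,\qquad\sum_kc_k\kappa_k=6 .
\end{equation}

Let $\fn\subset B$ be the Lie subalgebra generated by the six monomials, and put $\fa=\kk h\oplus\fn$. An iterated bracket of $m$ of the monomials has weight between $14m$ and $26m$. Hence all weights of $\fn$ are positive, and weight $40$ occurs only for $m=2$. By \eqref{f_table}, the weight $40$ component of $\fa$ has the basis
\begin{equation}\label{f_40}
\{F_1,G_1\},\qquad\{F_2,G_2\}.
\end{equation}
Fix a homogeneous basis of $\fa$ containing $h$, the six monomials, and the two elements \eqref{f_40}.

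Linear right double Poisson brackets correspond to left pre-Lie algebras \cite[Section 5]{Saf}, so we need a pre-Lie product on $\fa$. We use the standard product attached to a positive grading; see \cite{Bur}. For $a\in\fa$ and $b\in\fn$ homogeneous, set
\[
a\circ b=\frac{\wt b}{\wt a+\wt b}\,\{a,b\},\qquad a\circ h=0 .
\]
Then $a\circ b-b\circ a=\{a,b\}$ for all $a,b\in\fa$. Moreover, $a\mapsto a\circ(-)$ is a representation of $\fa$: it is zero on $\kk h$, and on $\fn$ it is the adjoint action conjugated by the invertible operator $\{h,-\}$.

Put $A=B\otimes\Sym(\fa)$, and write $s_a$ for the element $a\in\fa$ in the second factor. Let $\mu$ be the $\Sym(\fa)$-bilinear extension of the bracket of $B$. For $a\in\fa$, let $\delta_a$ be the derivation of $A$ with $\delta_af=\{a,f\}$ for $f\in B$ and $\delta_as_b=s_{a\circ b}$. Then $[\delta_a,\delta_b]=\delta_{\{a,b\}}$. Summing over the basis of $\fa$, define
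\[
r=\sum_e\Big(\frac{\partial}{\partial s_e}\otimes\delta_e-\delta_e\otimes\frac{\partial}{\partial s_e}\Big).
\]
The sum is finite on every argument, and $r$ is a right double bracket.

\begin{lemma}
The pair $(r,\mu)$ is coupled.
\end{lemma}
\begin{proof}
We have $J_3=0$ because $B$ is Poisson, and $J_2=0$ because all $\delta_e$ and $\partial/\partial s_e$ are derivations of $\mu$. To treat $J_1$, consider the generating subspace $M=B\oplus\{s_a:a\in\fa\}$ with the product $s_a\cdot w=\delta_aw$ and $f\cdot w=0$ for $f\in B$. It satisfies the left pre-Lie identity
\[
w_1\cdot(w_2\cdot w_3)-w_2\cdot(w_1\cdot w_3)=(w_1\cdot w_2-w_2\cdot w_1)\cdot w_3 .
\]
On $M$ we have $r(w_1,w_2)=1\otimes w_1\cdot w_2-w_2\cdot w_1\otimes1$. Therefore
\[
(r^{12}+r^{13})r^{23}(w_1\otimes w_2\otimes w_3)=1\otimes1\otimes w_1\cdot(w_2\cdot w_3)-1\otimes w_1\cdot(w_3\cdot w_2)\otimes1-(w_2\cdot w_3-w_3\cdot w_2)\cdot w_1\otimes1\otimes1 .
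\]
The expression $J_1$ is the cyclic sum of these terms. In each of the three tensor positions, the terms cancel by the pre-Lie identity.
\end{proof}

Let $P_I=A^{\otimes I}$ be the Poisson algebra given by Proposition \ref{prop_coupled}. It is the polynomial ring in the \emph{Darboux variables} $x^{(j)},p^{(j)},y^{(j)},q^{(j)},u^{(j)},v^{(j)}$ and the \emph{$s$-variables} $s_a^{(j)}$, where $j\in I$ and $a$ runs over the basis of $\fa$. For $f,g\in B$ and $a,b\in\fa$ its bracket reads
\begin{equation}\label{f_P}
\{f^{(j)},g^{(l)}\}=\delta_{jl}\{f,g\}^{(j)},\qquad
\{s_a^{(j)},g^{(l)}\}=\{a,g\}^{(l)},\qquad
\{s_a^{(j)},s_b^{(l)}\}=s_{a\circ b}^{(l)}-s_{b\circ a}^{(j)} .
\end{equation}
In particular, $\{s_a^{(j)},s_b^{(j)}\}=s_{\{a,b\}}^{(j)}$. We grade $P_I$ by weights, with $\wt s_a^{(j)}=\wt a$. For every $j$, the derivation $\{s_h^{(j)},-\}$ multiplies each homogeneous element by its weight.

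\begin{theorem}\label{th_main}
If $I$ is infinite, then $P_I$ has no quantization modulo $\hbar^5$.
\end{theorem}

Since $\fa$ has countable dimension, the set of variables of $P_I$ has the same cardinality as $I$. Thus every polynomial ring in infinitely many variables occurs.

\begin{corollary}\label{cor_main}
For a polynomial ring $P$ over $\kk$, the following conditions are equivalent:
\begin{enumerate}
\item the number of variables is finite;
\item the dg Lie algebra of Hochschild cochains of $P$ is formal;
\item every Poisson bracket on $P$ has a deformation quantization.
\end{enumerate}
\end{corollary}

Both statements are proved in the next section.

\section{Proof of Theorem \ref{th_main} and Corollary \ref{cor_main}}\label{sec_proof}

In the following four lemmas, $I$ is any nonempty set, $P=P_I$, and $Q$ is a truncated quantization of $P$.

\begin{lemma}\label{lem_classical}
Let $J\subset I$ be finite, and put $\tilde s_a^{(j)}=s_a^{(j)}-\sum_{i\in J}a^{(i)}$. Let $P'$ be the subalgebra generated by all $\tilde s_a^{(j)}$ and by the Darboux variables with index outside $J$. Then $P=B^{\otimes J}\otimes P'$ as graded Poisson algebras, and the generators of $P'$ satisfy \eqref{f_P} with $\tilde s$ in place of $s$.
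\end{lemma}
\begin{proof}
The change of variables is invertible and preserves weights. By \eqref{f_P}, the element $\tilde s_a^{(j)}$ commutes with $g^{(l)}$ for $l\in J$, and its bracket with $g^{(l)}$ is $\{a,g\}^{(l)}$ for $l\notin J$. Finally,
\[
\{\tilde s_a^{(j)},\tilde s_b^{(l)}\}=s_{a\circ b}^{(l)}-s_{b\circ a}^{(j)}-\sum_{i\in J}\{a,b\}^{(i)}=\tilde s_{a\circ b}^{(l)}-\tilde s_{b\circ a}^{(j)},
\]
because $a\circ b-b\circ a=\{a,b\}$.
\end{proof}

\begin{lemma}\label{lem_grading}
There is a decomposition $Q=\bigoplus_{w\in\mathbb Z}Q_w$ into $K$-submodules that is compatible with the product and the bracket, and reduces to the weight grading of $P$.
\end{lemma}
\begin{proof}
Choose a lift $H\in Q$ of one of the elements $s_h^{(j)}$, and put $D=\qb{H}{-}$. This is a $K$-linear derivation of both operations. On each of the three quotients $\hbar^mQ/\hbar^{m+1}Q\simeq P$ it acts as the weight operator. Hence every element of $Q$ is killed by a product of operators $D-w$ with $w\in\mathbb Z$. Take $Q_w$ to be the generalized eigenspace of $D$ with eigenvalue $w$.
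\end{proof}

We fix this grading. Every homogeneous element of $P$ has a homogeneous lift to $Q$.

Next, fix $i\in I$ and apply Lemma \ref{lem_classical} with $J=\{i\}$. We write $P=B\otimes P'$ and omit the index $i$ on elements of the factor $B$. The following lemma lifts this decomposition by the usual argument for splitting off a Weyl algebra; cf.\ \cite[Chapter 4]{Dix}.

\begin{lemma}\label{lem_split}
There is a weight-preserving isomorphism of $K$-modules $Q\simeq P\otimes K$, equal to the identity modulo $\hbar$, under which the product $\star$ and the bracket of $Q$ have the following properties.
\begin{enumerate}
\item[(a)] $g\star g'\equiv gg'+\frac\hbar2\{g,g'\}\pmod{\hbar^2}$ for $g,g'\in P$.
\item[(b)] $\qb{a}{fc}=\qb{a}{f}_M\,c$ for $a,f\in B$ and $c\in P'$.
\item[(c)] $\qb{s}{fc}=f\qb{s}{c}$ and $\qb{s}{c}\in P'\otimes K$ for $f\in B$ and $s,c\in P'$. Moreover,
\[
\qb{s}{c}\equiv\{s,c\}+\hbar\beta(s,c)\pmod{\hbar^2},
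\]
where $\beta$ is a biderivation of $P'$ of weight zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a homogeneous lift $\hat x$ of $x$. The derivation $d_1=\qb{\hat x}{-}$ reduces to $\partial/\partial p$ on $B\otimes P'$, which is surjective and locally nilpotent. As $\hbar^3=0$, so is $d_1$. By surjectivity, a homogeneous lift $\hat p$ of $p$ can be corrected by a multiple of $\hbar$ so that $\qb{\hat x}{\hat p}=1$. The derivation $d_2=-\qb{\hat p}{-}$ is locally nilpotent as well, and it commutes with $d_1$ by the Jacobi identity.

If a locally nilpotent derivation $d$ of a $\kk$-algebra satisfies $d(t)=1$, then the algebra is the direct sum of the subspaces $t^n\ker d$, and each of them is isomorphic to $\ker d$. Indeed, $d(t^nc)=nt^{n-1}c$ for $c\in\ker d$, and one argues by induction on the order of nilpotence. Apply this to $d_1,\hat p$ on $Q$, and then to $d_2,\hat x$ on $\ker d_1$. We obtain
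\[
Q=\bigoplus_{m,n\geq0}\hat p^{\,n}\hat x^{\,m}\,C_1,\qquad C_1=\ker d_1\cap\ker d_2 .
\]
The module $C_1$ is graded and closed under both operations. It is a direct summand of $Q$, hence free over $K$. Its reduction is contained in $\kk[y,q,u,v]\otimes P'$, and the displayed decomposition forces equality. Thus $C_1$ is a truncated quantization of that algebra.

Repeat the argument for $(y,q)$ and $(u,v)$. We get $Q=W\otimes_KC$, where $C$ is a graded truncated quantization of $P'$, and $W$ is generated by six homogeneous lifts with the canonical brackets. We have $\qb{W}{C}=0$, so $W$ and $C$ commute by \eqref{f_trunc}. Symmetrization identifies $W$ with $(B\otimes K,*)$. The bracket on $W$ is the Moyal bracket, since by \eqref{f_trunc} it is determined by its values on generators.

Choose homogeneous lifts in $C$ of the generators of $P'$, and identify $C$ with $P'\otimes K$ by symmetrization of monomials. Modulo $\hbar^2$, a product of lifts of $z_1,\ldots,z_n$ differs from its symmetrization by
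\[
\frac\hbar2\sum_{l<m}\{z_l,z_m\}\prod_{e\neq l,m}z_e .
\]
Hence (a) holds on $C$. It also holds on $W$, and therefore on $W\otimes_KC$. Property (b) and the first assertion of (c) follow from $\qb{W}{C}=0$ and the Leibniz rule.

Finally, the coefficient of $\hbar$ in $\qb{s}{c\star c'}=\qb{s}{c}\star c'+c\star\qb{s}{c'}$ gives
\[
\beta(s,cc')+\tfrac12\{s,\{c,c'\}\}=\beta(s,c)c'+c\,\beta(s,c')+\tfrac12\{\{s,c\},c'\}+\tfrac12\{c,\{s,c'\}\}.
\]
The double Poisson terms cancel by the Jacobi identity. So the skew-symmetric map $\beta$ is a biderivation.
\end{proof}

Let
\[
\rho\colon P=B\otimes P'\longrightarrow\kk[u]
\]
be the homomorphism of commutative algebras that fixes $u$ and kills $x,p,y,q,v$ and all generators of $P'$. It preserves weights. It also kills $\fa\subset B$, and hence the original variables $s_a^{(j)}=\tilde s_a^{(j)}+a$. Using Lemma \ref{lem_split}, we extend $\rho$ to a $K$-linear map $Q\to\kk[u]\otimes K$.

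The next lemma shows that $\rho$ sees the anomaly and none of the possible corrections.

\begin{lemma}\label{lem_key}
Let $j\in I$ and $k\in\{1,2,3\}$. If $S,T\in Q$ are any homogeneous lifts of $s_{F_k}^{(j)}$ and $s_{G_k}^{(j)}$, then
\[
\rho\qb{S}{T}=\kappa_k\hbar^2u^2 .
\]
\end{lemma}
\begin{proof}
Write $F=F_k$, $G=G_k$, $s=\tilde s_F^{(j)}$ and $t=\tilde s_G^{(j)}$. Then
\[
S=s+F+\hbar S_1+\hbar^2S_2,\qquad T=t+G+\hbar T_1+\hbar^2T_2,
\]
where $S_1,S_2\in P$ have the weight of $F$, and $T_1,T_2\in P$ have the weight of $G$. Since $\qb{s}{G}=\qb{F}{t}=0$, we have
\begin{equation}\label{f_expand}
\begin{aligned}
\qb{S}{T}=\qb{F}{G}_M+\qb{s}{t}&+\hbar\big(\qb{s+F}{T_1}+\qb{S_1}{t+G}\big)\\
&+\hbar^2\big(\{s+F,T_2\}+\{S_2,t+G\}+\{S_1,T_1\}\big).
\end{aligned}
\end{equation}
By \eqref{f_table} and \eqref{f_anomaly}, $\rho\qb{F}{G}_M=\kappa_k\hbar^2u^2$. We show that $\rho$ kills all the other terms.

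\emph{The term $\qb{s}{t}$.} It lies in $P'\otimes K$ and has weight $40$. On $P'$ the map $\rho$ takes the constant term, so $\rho\qb{s}{t}=0$.

\emph{The terms containing $S_2$ or $T_2$.} For every $g\in P$ we have
\begin{equation}\label{f_vanish}
\rho\{F,g\}=\rho\{G,g\}=\rho\{s,g\}=\rho\{t,g\}=0 .
\end{equation}
Indeed, all first derivatives of $F$ and $G$ lie in the ideal $(x,p,y,q)$. The derivations $\{s,-\}$ and $\{t,-\}$ kill $B$, and by \eqref{f_P} they send each generator of $P'$ to an element of $P'$ without constant term.

\emph{The terms linear in $S_1$ or $T_1$.} By Lemma \ref{lem_split}(b) and \eqref{f_moyal}, we have $\qb{F}{T_1}\equiv\{F,T_1\}\pmod{\hbar^2}$. So $\hbar\rho\qb{F}{T_1}=0$ by \eqref{f_vanish}. Now write $T_1$ as a sum of products $fc$ with $f\in B$ and $c\in P'$. By Lemma \ref{lem_split}(c) and \eqref{f_vanish},
\[
\hbar\,\rho\qb{s}{fc}=\hbar^2\rho(f)\,\rho\beta(s,c)=\hbar^2\rho(f)\sum_z\rho\Big(\frac{\partial c}{\partial z}\Big)\,\rho\beta(s,z),
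\]
where $z$ runs over the generators of $P'$. The constant term of $\beta(s,z)$ can be nonzero only if $\wt z=-\wt F$. The only negative weights of generators are $-1,-4,-20$, and none of $1,4,20$ is a weight of $F$ or $G$. Hence $\hbar\rho\qb{s}{T_1}=0$. The same argument applies to $\qb{S_1}{t+G}$.

\emph{The term $\{S_1,T_1\}$.} We have
\[
\rho\{S_1,T_1\}=\sum_{z,z'}\rho\Big(\frac{\partial S_1}{\partial z}\Big)\,\rho\{z,z'\}\,\rho\Big(\frac{\partial T_1}{\partial z'}\Big),
\]
where $z,z'$ run over the generators of $B$ and of $P'$. By \eqref{f_P}, $\rho\{z,z'\}$ is zero unless $z$ and $z'$ are Darboux variables. In that case $\wt z$ is congruent to $0$, $\pm1$ or $\pm4$ modulo $20$, whereas $\wt F$ is congruent to $6$, $-2$ or $3$. So the weight of $\rho(\partial S_1/\partial z)\in\kk[u]$ is not divisible by $20=\wt u$, and this polynomial is zero.
\end{proof}

\subsection{Proof of Theorem \ref{th_main}}

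Suppose that $I$ is infinite and that $P=P_I$ has a quantization modulo $\hbar^5$. By Lemmas \ref{lem_trunc} and \ref{lem_grading}, it has a graded truncated quantization $Q$.

Choose a homogeneous lift $\hat z\in Q$ of each variable $z$ of $P$. By \eqref{f_40}, the variables of weight $40$ are the $s_{\{F_k,G_k\}}^{(j)}$ with $k=1,2$ and $j\in I$. For these we make the particular choice
\begin{equation}\label{f_lifts}
\hat s_{\{F_k,G_k\}}^{(j)}=\big\langle\hat s_{F_k}^{(j)},\hat s_{G_k}^{(j)}\big\rangle,\qquad k=1,2 .
\end{equation}
Order the variables totally. The ordered monomials in the lifts form a homogeneous $K$-basis of $Q$, because they lift a basis of $P$ and $\hbar$ is nilpotent.

Fix an index $o\in I$ and consider the element
\[
\Gamma=\sum_{k=1}^3c_k\big\langle\hat s_{F_k}^{(o)},\hat s_{G_k}^{(o)}\big\rangle\in Q_{40}.
\]
It vanishes modulo $\hbar$ by \eqref{f_anomaly}. Therefore
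\begin{equation}\label{f_gamma}
\Gamma=\hbar\sum_m\lambda_m\,\hat m,\qquad\lambda_m\in K,
\end{equation}
a \emph{finite} sum over ordered monomials $\hat m=\hat z_1\cdots\hat z_n$ of weight $40$. Since $I$ is infinite, there is an index $i\in I$ such that no Darboux variable with index $i$ occurs in these monomials. Apply Lemma \ref{lem_split} to this $i$, and let $\rho$ be the corresponding map. By Lemma \ref{lem_key} and \eqref{f_anomaly},
\begin{equation}\label{f_six}
\rho(\Gamma)=6\hbar^2u^2\neq0 .
\end{equation}

We claim, on the other hand, that $\rho(\hat m)\equiv0\pmod{\hbar^2}$ for every monomial in \eqref{f_gamma}. The monomial is not empty, as its weight is $40$. If $n=1$, it is one of the lifts \eqref{f_lifts}, and the claim follows from Lemma \ref{lem_key}.

Let $n\geq2$, and write $\hat z_l\equiv z_l+\hbar z_l'\pmod{\hbar^2}$ with $z_l'\in P$. By Lemma \ref{lem_split}(a),
\[
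\hat m\equiv\prod_lz_l+\hbar\sum_lz_l'\prod_{e\neq l}z_e+\frac\hbar2\sum_{l<l'}\{z_l,z_{l'}\}\prod_{e\neq l,l'}z_e\pmod{\hbar^2}.
\]
None of the $z_l$ is a Darboux variable with index $i$, so $\rho$ kills all of them. The only term that can survive is $\frac\hbar2\{z_1,z_2\}$, when $n=2$. By \eqref{f_P}, this bracket involves no Darboux variable with index $i$ either. It has weight $40$ and hence no constant term, so $\rho$ kills it too. This proves the claim.

Now \eqref{f_gamma} gives $\rho(\Gamma)=0$, which contradicts \eqref{f_six}. \qed

\subsection{Proof of Corollary \ref{cor_main}}

The implication (1)$\Rightarrow$(2) is the formality theorem for a polynomial ring in finitely many variables over a field of characteristic zero \cite{Kon}, \cite{Tam}. The implication (3)$\Rightarrow$(1) follows from Theorem \ref{th_main}.

Assume (2). For any set of variables, the Koszul resolution identifies the Hochschild cohomology of $P$ with the space of skew-symmetric polyderivations, and the Gerstenhaber bracket induces the Schouten bracket. By formality, there is an $L_\infty$-morphism from this graded Lie algebra to the Hochschild cochains that induces the identity on cohomology. If $\pi$ is a Poisson bracket on $P$, then $\hbar\pi/2$ is a Maurer--Cartan element. Its image is an associative product on $P[[\hbar]]$ whose commutator is $\hbar\pi$ modulo $\hbar^2$. This proves (3). \qed

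\begin{remark}
The exponent in Theorem \ref{th_main} is optimal, since every polynomial Poisson algebra has a quantization modulo $\hbar^4$ \cite{PV}.
\end{remark}

\section{Finite index sets and the extension by traces}\label{sec_traces}

Let $\fg_I$ be the Lie algebra spanned by the $s$-variables, with the bracket \eqref{f_P}. For any Lie algebra $\fg$, the linear Poisson algebra $\Sym(\fg)$ is quantized by the enveloping algebra of $\fg[\hbar]$ with the bracket multiplied by $\hbar$.

\begin{proposition}
If $I$ is finite, then $P_I$ has a deformation quantization.
\end{proposition}
\begin{proof}
Lemma \ref{lem_classical} with $J=I$ gives $P_I\simeq B^{\otimes I}\otimes\Sym(\fg_I)$. Quantize the first factor by the Moyal product and the second by the enveloping algebra, and complete in $\hbar$.
\end{proof}

In this quantization, the lifts $\tilde s_a^{(j)}+\sum_ia^{(i)}$ of the $s$-variables give
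\[
\Gamma=6\hbar^2\sum_{i\in I}\big(u^{(i)}\big)^2 .
\]
The proof of Theorem \ref{th_main} shows that for every other quantization, too, the expansion \eqref{f_gamma} involves Darboux variables of every index.

In \cite{Saf}, traces are accommodated by the tensor factor $\Sym(A/[A,A])$. For the commutative algebra $B$ this factor is $\Sym(B)$. Write $t_f$ for the element $f\in B$ in $\Sym(B)$; it plays the role of $\sum_if^{(i)}$. Extend the bracket of $P_I$ to the polynomial ring $P_I\otimes\Sym(B)$ by
\[
\{t_f,g^{(j)}\}=\{f,g\}^{(j)},\qquad\{t_f,t_g\}=t_{\{f,g\}},\qquad\{s_a^{(j)},t_f\}=t_{\{a,f\}} .
\]

\begin{proposition}\label{prop_trace}
For every set $I$, the ring $P_I\otimes\Sym(B)$ with this bracket is a Poisson algebra that has a deformation quantization.
\end{proposition}
\begin{proof}
As in Lemma \ref{lem_classical}, the elements $s_a^{(j)}-t_a$ satisfy the relations of $\fg_I$ and commute with all $g^{(l)}$ and $t_f$. So our algebra is the tensor product of $\Sym(\fg_I)$ and $R=B^{\otimes I}\otimes\Sym(B)$. It suffices to show that $R$ is the classical limit of an associative algebra.

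Let $W=(B[\hbar],*)$, and let $L$ be $W$ regarded as a Lie algebra over $\kk[\hbar]$ under the commutator. It acts on $W^{\otimes I}$ by the derivations $\sum_i[f^{(i)},-]$, each of which is a finite sum on any given element. By the Poincar\'e--Birkhoff--Witt theorem, the smash product of $W^{\otimes I}$ with the enveloping algebra of $L$ is a free $\kk[\hbar]$-module. Its reduction modulo $\hbar$ is $R$, and by \eqref{f_moyal} its commutator induces the stated bracket. Completing in $\hbar$ gives the required quantization.
\end{proof}

\end{document}
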